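\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{situation}[theorem]{Situation}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wH}{\widetilde{H}}
\newcommand{\Zref}{Z_{\mathrm{ref}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\chari}{char}
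\begin{document}

\title[Automorphisms of complete intersections]{Automorphisms of complete intersections:\\ the exact codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the codimension of the locus of smooth complete intersections in $\PP^n$ that have a nontrivial linear automorphism, for every multidegree, every positive dimension and every characteristic. This locus has a unique largest component, whose general member is invariant under a reflection. As an application, we find the singular locus of the moduli space and its dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines exactly how rare it is for a smooth complete intersection to have a linear automorphism.

Let $k$ be an algebraically closed field. We consider complete intersections $X\subset\PP^n_k$ of type $\bd=(d_1,\dots,d_c)$, where
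\[
2\le d_1\le\dots\le d_c,\qquad 1\le c\le n-1,
\]
and write $\Aut_L(X)$ for the stabilizer of $X$ in $\PGL_{n+1}(k)$. The known results on the general $X$ add up to the following statement.

\begin{theorem}[\cite{MM,KS,Poonen,CPZ,LZ,Cui}]\label{thm:known}
A general smooth complete intersection $X$ has $\Aut_L(X)=\{1\}$, unless it is a quadric, a plane cubic or an intersection of two quadrics.
\end{theorem}

For hypersurfaces this goes back to Matsumura and Monsky \cite{MM}; see Katz--Sarnak \cite{KS} and Poonen \cite{Poonen} for treatments that include plane curves. In higher codimension, Benoist \cite{Benoist} showed that $\Aut_L(X)$ is finite. Chen, Pan and Zhang \cite[Theorem~1.3]{CPZ} proved the theorem for $\dim X\ge2$ in characteristic zero, and showed that in characteristic $p$ the group is a $p$-group. Lyu and Zhang \cite{LZ} used monodromy to obtain triviality for many types in characteristic other than $2$. Cui \cite{Cui} recently settled all cases with $c\ge2$.

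Let $H=H_\bd$ be the Hilbert scheme of smooth complete intersections of type $\bd$, and let $Z\subset H$ be the locus where $\Aut_L(X)\ne\{1\}$. Theorem~\ref{thm:known} says that $\codim Z\ge1$. To give the exact value we need a definition.

\begin{definition}\label{def:delta}
A \emph{reflection} is an element of $\PGL_{n+1}(k)$ conjugate to the transposition of two coordinates. We denote by $\Zref\subset Z$ the locus of those $X$ that are invariant under some reflection. Define integers $h^-(j)$ and $\delta=\delta(n,\bd)$ by
\[
\sum_{j}h^-(j)\,t^j=\frac{t}{1+t}\cdot\frac{\prod_{i=1}^c(1-t^{d_i})}{(1-t)^{n+1}},
\qquad
\delta=\sum_{i=1}^c h^-(d_i)-2n .
\]
\end{definition}

In suitable coordinates a reflection changes the sign of one variable if $\chari k\neq2$, and is a transvection if $\chari k=2$.

\begin{theorem}\label{thm:main}
Let $k$ be an algebraically closed field of any characteristic, and let $\bd\ne(2)$.
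\begin{enumerate}
\item The locus $\Zref$ is irreducible of codimension $\delta$ in $H$.
\item We have $\delta=0$ for plane cubics and for $\bd=(2,2)$, $\delta=1$ for cubic surfaces, and $\delta\ge2$ in all other cases.
\item If $\delta>0$, the locus of those $X$ that have a linear automorphism of prime order other than a reflection has codimension at least $\delta+1$.
\end{enumerate}
Consequently $Z$ has codimension exactly $\delta$, and the closure of $\Zref$ in $Z$ is its only irreducible component of that codimension.
\end{theorem}

\begin{remark}
The answer does not depend on the characteristic. For example:
\begin{itemize}
\item for intersections of $c\ge2$ quadrics, $\delta=(c-2)n$;
\item for cubic hypersurfaces, $\delta=\binom{n-1}{2}$;
\item for hypersurfaces of degree $d\ge3$, $\delta=\sum_{0\le 2j<d}\binom{n+d-2-2j}{n-1}-2n$.
\end{itemize}
For canonical curves of genus $3$, $4$, $5$ one gets $2$, $3$, $4$, the classical codimensions of the bielliptic loci. For cubic surfaces one recovers the divisor of surfaces with an Eckardt point.

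If $\dim X\ge3$, or if $X$ is a surface other than a K3 surface, then $\Aut(X)=\Aut_L(X)$ (see e.g.\ \cite[Corollary~1.2]{Cui}), so the theorem concerns all automorphisms. For curves and K3 surfaces we make no claim about nonlinear automorphisms.
\end{remark}

Our second theorem draws consequences for moduli. The method of \cite{CPZ} is to show that a tame automorphism acts nontrivially on the space of first order deformations
\[
\mathrm{Def}_L(X)=\operatorname{coker}\bigl(\mathfrak{pgl}_{n+1}\to \mathrm H^0(N_{X/\PP^n})\bigr).
\]
The first item below is the sharp form of that statement.

\begin{theorem}\label{thm:moduli}
Suppose that $\delta>0$.
\begin{enumerate}
\item Let $X\in H$, and let $\sigma\in\Aut_L(X)$ be nontrivial, of order invertible in $k$. Then the subspace of $\mathrm{Def}_L(X)$ fixed by $\sigma$ has codimension at least $\delta$. Equality holds if $\sigma$ is a reflection.
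\item Except in the case of cubic surfaces, the singular locus of the coarse moduli space of $[H/\PGL_{n+1}]$ is the image of $Z$. It has codimension $\delta$ and a unique component of maximal dimension.
\item Among the smooth complete intersections of type $\bd$ in $\PP^n_{\FF_q}$, the proportion with a nontrivial linear automorphism over $\overline{\FF}_q$ is $q^{-\delta}(1+O(q^{-1/2}))$. The implied constant depends only on $n$ and $\bd$.
\end{enumerate}
\end{theorem}

Item (3) is informative only for large $q$. It does not extend to $c\ge2$ the theorem of Poonen \cite{Poonen} that hypersurfaces without linear automorphisms exist over every field.

The proof does not use Theorem~\ref{thm:known}, but it borrows from the earlier work. As in \cite{LZ,Cui}, we compare the codimension of the fixed locus of $\sigma$ with the dimension of its conjugacy class. The use of eigenspaces on forms, and the division into cases according to the lowest degrees, come from \cite{CPZ}. Generic triviality can be read off from the equations of the lowest one or two degrees, and these may be taken general. The exact codimension instead requires a sharp estimate in every degree and on every invariant complete intersection, including singular ones. This is Proposition~\ref{prop:norm}, whose proof treats tame and wild automorphisms together.

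The paper is arranged as follows. Section~\ref{sec:refl} deals with reflections and proves parts (1) and (2) of Theorem~\ref{thm:main}. Section~\ref{sec:eigen} contains the estimates for eigenspaces, and Section~\ref{sec:fixed} deduces part (3) from them. Theorem~\ref{thm:moduli} is proved in Section~\ref{sec:moduli}.

\section{Reflections}\label{sec:refl}

In this section we describe the parameter spaces and compute the dimension of $\Zref$. Put
\[
N=n+1,\qquad V=\mathrm H^0(\mathcal O_{\PP^n}(1)),\qquad S=\Sym V=k[x_0,\dots,x_n].
\]
For a complete intersection $X$, let $R_X=S/I_X$ be its homogeneous coordinate ring and $h=h_X$ the Hilbert function of $R_X$. We allow $X=\PP^n$, of empty type. Set
\[
h^+(j)=h(j)-h(j-1)+h(j-2)-\cdots,\qquad h^-(j)=h^+(j-1)=h(j)-h^+(j).
\]
This agrees with Definition~\ref{def:delta}.

The complete intersections of type $\bd$ form a smooth irreducible open subset of the Hilbert scheme, of dimension $\sum_i h(d_i)$; see \cite[\S4.6.1]{Sernesi}. Let $\wH_\bd$ be the open subset of integral ones. Complete intersections of positive dimension are connected, so $H_\bd\subset\wH_\bd$.

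\begin{theorem}[{\cite[Th\'eor\`emes 1.6 and 1.7]{Benoist}}]\label{thm:benoist}
If $\bd\neq(2)$, the stack $[H/\PGL_{n+1}]$ is separated over $\mathbb Z$. If plane cubics and the type $(2,2)$ are also excluded, it is Deligne--Mumford over $\mathbb Z$.
\end{theorem}

Thus for $\bd\ne(2)$ the stabilizer group scheme is finite over $H$, and the orders of the groups $\Aut_L(X)$ are bounded. In the Deligne--Mumford case it is also unramified. The complement of its identity section is then closed, and hence $Z$ is closed.

Let $\tau$ be the transposition of $x_0$ and $x_1$. In every characteristic we have
\[
A:=S^\tau=k[x_0+x_1,\ x_2,\dots,x_n,\ x_0x_1],\qquad S=A\oplus x_0A .
\]

\begin{lemma}\label{lem:smooth}
A general tuple $(F_1,\dots,F_c)\in\bigoplus_i A_{d_i}$ defines a smooth complete intersection.
\end{lemma}

\begin{proof}
Call a tuple \emph{bad} at $z\in\PP^n$ if the $F_i$ all vanish at $z$ and have linearly dependent differentials there. The linear forms in $A_1$ have a single common zero, $z_0=(1:-1:0:\dots:0)$.

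Let $z\neq z_0$, and choose $\ell\in A_1$ with $\ell(z)\ne0$. Let $D_z$ be the span of the differentials at $z$ of $x_0x_1/\ell^2$ and of the functions $a/\ell$, $a\in A_1$. For every $d\ge2$, the map $A_d\to\mathcal O_z/\mathfrak m_z^2$, $F\mapsto F/\ell^d$, has image $k\oplus D_z$. The derivation $\partial/\partial x_0-\partial/\partial x_1$ kills $A_1$ and sends $x_0x_1$ to $x_1-x_0$. So $\dim D_z=n$ off the hyperplane $x_0=x_1$, and $\dim D_z=n-1$ on it. Since $c\le n-1$, the tuples that are bad at $z$ have codimension
\[
c+(\dim D_z-c+1)=\dim D_z+1 .
\]
On each of the two strata this exceeds the dimension of the stratum. Hence a general tuple is bad at no point $z\ne z_0$.

If some $d_i$ is even, then $F_i(z_0)\ne0$ for general $F_i$. If all $d_i$ are odd, then $F_i=(x_0x_1)^{(d_i-1)/2}\ell_i$ up to terms of order at least $3$ at $z_0$, where the $\ell_i\in A_1$ are general and therefore independent. In both cases the tuple is not bad at $z_0$.
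\end{proof}

\begin{proposition}\label{prop:refl}
The fixed locus $H^\tau$ is irreducible of codimension $\sum_i h^-(d_i)$ in $H$.
\end{proposition}

\begin{proof}
Let $X\in H^\tau$ and $J=I_X\cap A$. If $f=a+x_0a'\in I_X$ with $a,a'\in A$, then $f-\tau f=(x_0-x_1)a'$ lies in $I_X$. This ideal is prime and contains no nonzero linear form, so $a'\in I_X$ and then $a\in I_X$. Thus $I_X=J\oplus x_0J$. It follows that $I_X$ has a minimal system of homogeneous generators in $A$, and that $R_X=B\oplus x_0B$ with $B=A/J$. In particular
\begin{equation}\label{eq:B}
\dim B_j=h^+(j).
\end{equation}

Let $U\subset\bigoplus_i A_{d_i}$ be the open set of tuples defining a smooth complete intersection. It is nonempty by Lemma~\ref{lem:smooth}, and we have just seen that it maps onto $H^\tau$. The fiber over $X$ is a nonempty open subset of $\bigoplus_i J_{d_i}$. So $H^\tau$ is irreducible of dimension $\sum_i h^+(d_i)$.
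\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
The reflections form a conjugacy class of dimension $2n$. The variety of pairs $(\sigma,X)$, with $\sigma$ a reflection and $X\in H^\sigma$, is an image of $\PGL_{n+1}\times H^\tau$. It is therefore irreducible, and its dimension is $2n+\dim H^\tau=\dim H-\delta$. It maps onto $\Zref$ with finite fibers by Theorem~\ref{thm:benoist}. This gives (1).

The ring $B$ in \eqref{eq:B} is a domain with $B_1\ne0$, so $h^-$ is nondecreasing. If $c_2$ of the $d_i$ are equal to $2$, then
\[
h^-(2)=n,\qquad h^-(3)=\binom{n+1}2+1-c_2 .
\]
If all $d_i$ are $2$, we get $\delta=(c-2)n$. If $c\ge2$ and $d_c\ge3$, then $c_2\le n-2$ and $\delta\ge h^-(2)+h^-(3)-2n\ge\binom{n-1}2+2$. If $\bd=(3)$, then $\delta=\binom{n-1}2$. Finally, if $\bd=(d)$ with $d\ge4$, then $\delta\ge h^-(4)-2n=\binom{n+2}3-n\ge2$. This gives (2).
\end{proof}

\section{Eigenspaces}\label{sec:eigen}

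In this section we show that no automorphism of prime order has larger eigenspaces on $R_X$ than a reflection has. We then estimate the difference when $X=\PP^n$.

\begin{situation}\label{sit}
Let $\sigma\in\PGL_{n+1}(k)$ have prime order $p$, possibly equal to $\chari k$. For an operator $g$ on a finite-dimensional space $M$, put
\[
e(M)=\max_{\xi\in k}\dim\ker(g-\xi)=\max_{\xi\in k}\dim\operatorname{coker}(g-\xi).
\]
This number is subadditive in short exact sequences, and does not increase on passing to a stable subspace or a quotient. Choose a lift $g\in\GL(V)$ of $\sigma$ with $g^p=1$ and $\dim\ker(g-1)=e(V)$, and set
\[
r=\rank(g-1)=N-e(V)\ge1 .
\]
For a $\sigma$-invariant integral complete intersection $X$ of positive dimension, write
\[
e_X(d)=e(R_{X,d}),\qquad \eps_X(d)=h^+_X(d)-e_X(d).
\]
Thus $e_X(d)=0$ for $d<0$, $\eps_X(0)=0$, $\eps_X(1)=r-1$, and
\begin{equation}\label{eq:rank}
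\min_{\xi}\rank(g-\xi\mid R_{X,d})=h_X^-(d)+\eps_X(d).
\end{equation}
\end{situation}

The next proof uses the norm of a general linear form, a device familiar from Dade's construction of parameters for rings of invariants.

\begin{proposition}\label{prop:norm}
In Situation~\ref{sit}, for all $d\ge0$,
\[
e_X(d)\le h_X(d)-h_X(d-1)+e_X(d-p).
\]
\end{proposition}

\begin{proof}
Let $R=R_X$, $m=\dim X$ and $1\le i<p$. The fixed points of $\sigma^i$ lie in finitely many proper linear subspaces. As $X$ is integral and nondegenerate, those on $X$ form a set of dimension at most $m-1$. The equations $\ell(z)=(g^i\ell)(z)=0$ impose one condition on $\ell\in V$ if $z$ is fixed by $\sigma^i$, and two conditions otherwise. So the pairs $(z,[\ell])$ with $z\in X$ that satisfy them form a set of dimension at most $m+n-2$. For general $\ell$, the set $X\cap\{\ell=g^i\ell=0\}$ therefore has dimension at most $m-2$, and is empty if $m=1$. Since $R$ is Cohen--Macaulay, any two of
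\[
\ell,\ g\ell,\ \dots,\ g^{p-1}\ell
\]
form a regular sequence in $R$. Hence an element divisible by each of them is divisible by their product $\nu$. Note that $g\nu=\nu$.

Let $E\subset R_d$ be an eigenspace of $g$. An element of $E$ divisible by $\ell$ is divisible by every $g^i\ell$, so it has the form $\nu f$. As $R$ is a domain, $f$ lies in the eigenspace of $R_{d-p}$ for the same eigenvalue. The kernel of $E\to(R/\ell R)_d$ thus has dimension at most $e_X(d-p)$, while the target has dimension $h_X(d)-h_X(d-1)$.
\end{proof}

\begin{corollary}\label{cor:eps}
We have $\eps_X(d)\ge\eps_X(d-2)\ge0$ for all $d\ge2$. If $p$ is odd, then moreover
\[
\eps_X(2)\ge1,\qquad \eps_X(3)\ge n-1,\qquad \eps_X(4)\ge h_X^+(2)-(N-r).
\]
\end{corollary}

\begin{proof}
Proposition~\ref{prop:norm} says that $\eps_X(d)\ge h_X^+(d-2)-e_X(d-p)$. Multiplication by an eigenvector in $V$ shows that $e_X$ is nondecreasing. All the assertions follow, since $e_X(0)=1$ and $e_X(1)=N-r$.
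\end{proof}

We next bring in the conjugacy class of $\sigma$. Regard $V$ as a $k[T]$-module through $g$, and let $\lambda_1\ge\dots\ge\lambda_{N-r}\ge1$ be the degrees of its invariant factors. We call $\lambda$ the \emph{partition} of $V$; it satisfies $2\le\lambda_1\le p$. Dividing repeatedly by an eigenline in the last cyclic summand gives quotients
\[
V=V_N\twoheadrightarrow V_{N-1}\twoheadrightarrow\dots\twoheadrightarrow V_2,\qquad \dim V_j=j.
\]
The partition of $V_j$ consists of the first $j$ boxes of $\lambda$, read row by row, and has $e(V_j)$ rows. In particular $g$ is not a scalar on any $V_j$. Put
\[
s_j=j-1-e(V_j),\qquad u_j=s_2+\dots+s_j,\qquad u=u_N .
\]
Then $s_2=0$, $s_j-s_{j-1}\in\{0,1\}$ and $s_N=r-1$. In particular $s_j\le j-2$, so
\begin{equation}\label{eq:umax}
u\le\binom n2 .
\end{equation}

By the formula of Frobenius, the centralizer of $g$ in $\GL(V)$ has dimension $\sum_i(2i-1)\lambda_i$. The $j$th box lies in row $e(V_j)$. It therefore contributes $(2j-1)-(2e(V_j)-1)=2s_j+2$ to $N^2-\sum_i(2i-1)\lambda_i$ when $j\ge2$, and the first box contributes $0$. The class of $g$ maps onto that of $\sigma$ with finite fibers, so
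\begin{equation}\label{eq:class}
\dim(\text{conjugacy class of }\sigma)=2n+2u .
\end{equation}

If $p=2$, the invariant factors are $T^2-1$, taken $r$ times, and $T-1$. So in every characteristic $g$ permutes a basis of $V$ as a product of $r$ disjoint transpositions, and $\sigma$ is a reflection exactly when $r=1$. Frobenius's formula and a count of orbits on quadratic monomials give
\begin{equation}\label{eq:inv}
\dim (g-1)S_2=r(N-r)=n+u\qquad(p=2).
\end{equation}

Write $h_j^\pm$, $e_j$, $\eps_j$ for the functions attached to the polynomial ring $\Sym V_j$. Thus $h_N^\pm$, $e_N$, $\eps_N$ refer to $S$. Corollary~\ref{cor:eps} applies to each $\eps_j$ with $j\ge2$. For $j\ge3$ and $d\ge1$, multiplication by the eigenvector that spans $\ker(V_j\to V_{j-1})$ gives an exact sequence
\[
0\to\Sym^{d-1}V_j\to\Sym^dV_j\to\Sym^dV_{j-1}\to0 .
\]
As $h_j^+(d)=h_j^+(d-1)+h_{j-1}^+(d)$ and $e$ is subadditive, we obtain
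\begin{equation}\label{eq:rec}
\eps_j(d)\ge\eps_j(d-1)+\eps_{j-1}(d).
\end{equation}
In particular $\eps_j(d)$ is nondecreasing in $d$ for $j\ge3$. Since $\eps_j(1)=s_j$, induction from $j=2$ also gives
\begin{equation}\label{eq:two}
\eps_j(2)\ge u_j,\qquad\text{and}\qquad \eps_j(2)\ge u_j+1\ \text{ if $p$ is odd}.
\end{equation}

\begin{lemma}\label{lem:four}
Suppose that $r\ge2$ and $N\ge4$. Then $s_4\ge1$ and $\eps_4(3)\ge2u_4+1$. If $p$ is odd, then $\eps_4(2)\ge3$.
\end{lemma}

\begin{proof}
Since $r\ge2$, we have $\lambda_1\ge3$ or $\lambda_2\ge2$. So the partition of $V_4$ is $(2,2)$, $(3,1)$ or $(4)$. In each case $s_4\ge1$, and $u_4=1,2,3$ respectively. We shall use the values $h_3^+(3)=6$, $h_4^+(2)=7$ and $h_4^+(3)=13$.

For the partition $(2,2)$ we have $V_4\cong V_2\oplus V_2$, whence
\begin{align*}
\Sym^2V_4&\cong(\Sym^2V_2)^{\oplus2}\oplus(V_2\otimes V_2),\\
\Sym^3V_4&\cong(\Sym^3V_2)^{\oplus2}\oplus(\Sym^2V_2\otimes V_2)^{\oplus2}.
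\end{align*}
As $e(V_2)=1$, triangularizing $g$ on $M$ gives $e(M\otimes V_2)\le\dim M$ for every $M$. Corollary~\ref{cor:eps} gives $e_2(3)\le2$, and $e_2(2)\le1$ for odd $p$. Hence $e_4(3)\le10$, and $e_4(2)\le4$ for odd $p$, as required.

For the other two partitions $p$ is odd, and $\eps_4(2)\ge3$ by \eqref{eq:two}. We also have $e_3(3)\le4$. For $p\ge5$ this is Proposition~\ref{prop:norm}. For $p=3$, the cyclic module $V_3$ is the regular representation, and there are four orbits of cubic monomials. So $\eps_3(3)\ge2$, and \eqref{eq:rec} gives
\[
\eps_4(3)\ge\eps_4(2)+2\ge5 .
\]
This settles the partition $(3,1)$. For the partition $(4)$ it remains to show that $\eps_4(2)\ge5$, that is, $e_4(2)\le2$.

If $p\ne\chari k$, then $g$ is diagonal on $V_4$, with four distinct eigenvalues of odd order. Two different quadratic monomials with the same eigenvalue share no variable and are not both squares. Three such monomials would need five variables.

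If $p=\chari k$, put $D=(g-1)(g+1)^{-1}$ on $V_4$. This is a single nilpotent block, say $Dy_i=y_{i+1}$ for a basis $y_0,\dots,y_3$, with $y_i=0$ for $i>3$. From $g=(1+D)(1-D)^{-1}$ we get
\[
g\otimes g-1=2\,(D\otimes1+1\otimes D)\bigl((1-D)\otimes(1-D)\bigr)^{-1}.
\]
So on $\Sym^2V_4$ the operator $g-1$ has the same image as the derivation induced by $D$. Modulo this image $y_{i+1}y_j\equiv-y_iy_{j+1}$, so $y_iy_j\equiv(-1)^iy_0y_{i+j}$. Taking $j=0$ shows that $y_0y_i\equiv0$ for odd $i$. The cokernel is therefore spanned by $y_0^2$ and $y_0y_2$.
\end{proof}

\begin{lemma}\label{lem:poly}
Suppose that $r\ge2$.
\begin{enumerate}
\item If $N=3$, then $\eps_N(4)\ge 3=2u+1$.
\item If $N\ge4$, then $u\ge N-3$ and $\eps_N(3)\ge2u+1$. If also $p$ is odd, then $\eps_N(2)\ge n$.
\item If $N\ge5$, then $u\ge2(r-1)$ and $\eps_N(4)\ge\binom n2+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $N=3$, then $\lambda=(3)$, so $u=1$ and $p$ is odd. Corollary~\ref{cor:eps} gives $\eps_3(4)\ge4-1=3$.

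Let $N\ge4$. By Lemma~\ref{lem:four} we have $s_j\ge1$ for $j\ge4$, and so $u_j\ge j-3$. For odd $p$, the same lemma and \eqref{eq:rec} give $\eps_j(2)\ge j-1$ for $j\ge4$.

We claim that $u_{j-1}\ge s_j$ for $j\ge5$. If $s_{j-2}\ge1$, then $u_{j-1}\ge1+s_{j-1}\ge s_j$. Otherwise $j=5$ and $\lambda_1=2$; then $V_5$ has partition $(2,2,1)$ and $u_4=s_5=1$. This proves the claim. Equivalently, $u_j\ge2s_j$ for $j\ge5$, and for $j=N\ge5$ this reads $u\ge2(r-1)$. Induction from Lemma~\ref{lem:four}, using \eqref{eq:rec} and \eqref{eq:two}, now gives
\[
\eps_j(3)\ge u_j+(2u_{j-1}+1)\ge 2s_j+2u_{j-1}+1=2u_j+1\qquad(j\ge5).
\]
In particular $\eps_j(3)\ge2j-5$ for $j\ge4$. Applying \eqref{eq:rec} once more,
\[
\eps_N(4)\ge\sum_{j=4}^N\eps_j(3)\ge\sum_{j=4}^N(2j-5)=n^2-2n=\binom n2+\frac{n(n-3)}2 .
\]
The last term is at least $2$ when $N\ge5$.
\end{proof}

\section{Fixed Loci}\label{sec:fixed}

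In this section we prove Theorem~\ref{thm:main}(3). We remain in Situation~\ref{sit} and put
\[
\gamma(\bd)=\codim(\wH_\bd^\sigma,\wH_\bd)-\sum_{i}h^-(d_i),
\]
where the empty set has infinite codimension. For the empty type, $\gamma=0$.

\begin{proposition}\label{prop:fixed}
If $\delta(n,\bd)>0$ and $\sigma$ is not a reflection, then $\gamma(\bd)\ge2u+1$.
\end{proposition}

This implies Theorem~\ref{thm:main}(3). Indeed, by \eqref{eq:class}, the members of $H$ invariant under some conjugate of $\sigma$ form a set of codimension at least
\[
\sum_ih^-(d_i)+(2u+1)-(2n+2u)=\delta+1 .
\]
Only finitely many primes $p$ occur, because the orders of the groups $\Aut_L(X)$ are bounded. For each $p$ there are finitely many conjugacy classes of order $p$.

We prove the proposition by adding the equations one degree at a time. Two lemmas are needed.

\begin{lemma}\label{lem:prime}
Let $X\in\wH_\bd$. Any subset of a minimal system of homogeneous generators of $I_X$ generates a prime ideal. If $X$ is $\sigma$-invariant, then
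\[
\dim\bigl(I_X\cap(g-1)S_2\bigr)\le r-1 .
\]
\end{lemma}

\begin{proof}
Let $R$ be a graded quotient of $S$, and $f\in R$ a homogeneous nonzerodivisor of positive degree such that $R/fR$ is a domain. Every nonzero homogeneous element of $R$ is a power of $f$ times an element outside $fR$, so $R$ is a domain. The first assertion follows by removing generators one at a time.

Let $\mathfrak p$ be the ideal generated by $(g-1)V$, a prime of height $r$. Since $g$ acts trivially on $S/\mathfrak p$, we have $(g-1)S\subset\mathfrak p$. A basis of $I_X\cap(g-1)S_2$ is part of a minimal system of generators of $I_X$. So it generates a prime ideal whose height is the number of its elements. This ideal lies in $\mathfrak p$ and contains no nonzero linear form, so its height is less than $r$.
\end{proof}

Let $d=d_c$, let $b$ be the number of $d_i$ equal to $d$, and let $\bd'$ be the type obtained by deleting them. For $X\in\wH_\bd$, the forms of degree less than $d$ in $I_X$ define a complete intersection $Y$, which is integral by Lemma~\ref{lem:prime}. The variety $X$ is determined by $Y$ and the $b$-dimensional subspace $W=(I_X/I_Y)_d$ of $R_{Y,d}$. This is the usual description of $\wH_\bd$ as an open subset of a Grassmann bundle over $\wH_{\bd'}$. Note that $h_X^-(j)=h_Y^-(j)$ for $j\le d$.

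Now $X$ is $\sigma$-invariant if and only if $Y$ is invariant and $W$ is $g$-stable. For $Y\in\wH_{\bd'}^\sigma$, let $\Phi_Y\subset\Gr(b,R_{Y,d})$ be the fiber of $\wH_\bd^\sigma$ over $Y$, and put
\[
\gamma_Y=\codim\bigl(\Phi_Y,\Gr(b,R_{Y,d})\bigr)-b\,h^-(d).
\]
Counting dimensions along the fibers gives
\begin{equation}\label{eq:tower}
\gamma(\bd)\ge\gamma(\bd')+\inf_Y\gamma_Y .
\end{equation}

We shall use the following bound, which for semisimple $g$ appears in \cite[\S2.3]{Cui}:
\begin{equation}\label{eq:flags}
\dim\{W\in\Gr(b,M): gW=W\}\le b\,(e(M)-1).
\end{equation}
To see it in general, choose a complete $g$-stable flag in $W$. Each step of the flag is an eigenline in a quotient of $M$, and so depends on at most $e(M)-1$ parameters.

\begin{lemma}\label{lem:step}
Let $Y\in\wH_{\bd'}^\sigma$.
\begin{enumerate}
\item We have $\gamma_Y\ge b\cdot\inf_{X\in\Phi_Y}\eps_X(d)\ge0$.
\item If $\eps_Y(d)\ge b$, then $\gamma_Y\ge\eps_Y(d)$.
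\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Grassmannian has dimension $b\,h_X(d)$. The tangent space at $W$ to its fixed scheme consists of the $g$-equivariant maps $W\to R_{Y,d}/W=R_{X,d}$. Triangularizing $g$ on $W$ shows that this space has dimension at most $b\,e_X(d)$. Finally $h_X(d)-e_X(d)=h^-(d)+\eps_X(d)$, and $\eps_X(d)\ge0$ by Corollary~\ref{cor:eps}.

(2) By \eqref{eq:flags}, the codimension of $\Phi_Y$ is at least $b(h_Y(d)-b)-b(e_Y(d)-1)$. Therefore
\[
\gamma_Y\ge b\,(\eps_Y(d)-b+1)=\eps_Y(d)+(b-1)(\eps_Y(d)-b).\qedhere
\]
\end{proof}

We turn to the proof of Proposition~\ref{prop:fixed}. Suppose first that $r=1$. Then $u=0$, and $p$ is odd because $\sigma$ is not a reflection. By Corollary~\ref{cor:eps}, $\eps_X(d)\ge1$ for all $d\ge2$. So \eqref{eq:tower} and Lemma~\ref{lem:step}(1) give $\gamma(\bd)\ge c\ge1$.

From now on $r\ge2$. Since $\gamma(\bd)\ge\gamma(\bd')$, we may replace $\bd$ by $\bd'$ whenever $\bd'$ is nonempty and $\delta(n,\bd')>0$. This leaves the types for which $\bd'$ is empty, $(2,2)$ or $(2)$:
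\begin{itemize}
\item $d_1=\dots=d_c=d\ge3$, with $d\ge4$ if $N=3$;
\item $d_1=\dots=d_c=2$, with $c\ge3$;
\item $2=d_1=d_2<d_3=\dots=d_c=d$;
\item $2=d_1<d_2=\dots=d_c=d$.
\end{itemize}
Recall that $c\le N-2$ throughout.

\subsection*{The case $d_1=\dots=d_c=d\ge3$}
Here $Y=\PP^n$ and $b=c$. Lemma~\ref{lem:poly} and the monotonicity of $\eps_N$ give
\[
\eps_N(d)\ge2u+1\ge2N-5\ge N-2\ge b .
\]
So $\gamma(\bd)\ge2u+1$ by Lemma~\ref{lem:step}(2).

\subsection*{The case $d_1=\dots=d_c=2$}
For use in the next case we allow $c=2$, and prove for $N\ge5$ that
\begin{equation}\label{eq:quadrics}
\gamma(\bd)\ge2u\ \text{ if }c=2,\qquad \gamma(\bd)\ge2u+1\ \text{ if }c\ge3 .
\end{equation}
Let $W=(I_X)_2$ and $W'=(g-1)W$, and stratify $\wH_\bd^\sigma$ by $\beta=\dim W'$. Lemmas~\ref{lem:prime} and \ref{lem:poly}(3) give $2\beta\le2(r-1)\le u$.

Fix a nonempty stratum. Let $m_\beta$ be the dimension of the set of subspaces $W'$ that occur in it, and write $e=e_N(2)$. Given $W'$, the quotient $W/W'$ is a subspace of dimension $c-\beta$ in $(g-1)^{-1}(W')/W'$, and the latter has dimension at most $e$. So the stratum has dimension at most $m_\beta+(c-\beta)(e-c+\beta)$. Let $\gamma_\beta$ be its codimension in $\Gr(c,S_2)$ minus $cn$, so that $\gamma(\bd)=\inf_\beta\gamma_\beta$. As $\dim S_2-e=n+\eps_N(2)$, we find
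\begin{equation}\label{eq:beta}
\gamma_\beta\ge c\,\eps_N(2)+(\beta e-m_\beta)-\beta(2c-\beta).
\end{equation}

Suppose that $p$ is odd. Then $\eps_N(2)\ge u+1$ by \eqref{eq:two}. Since $W'$ is $g$-stable, $\beta e-m_\beta\ge\beta$ by \eqref{eq:flags}. Hence
\[
\gamma_\beta-2u\ge(c-2)(u+1-2\beta)+(\beta-1)(\beta-2)\ge c-2 .
\]

Suppose that $p=2$. Then $W'\subset(g-1)S_2$, so $m_\beta\le\beta(r(N-r)-\beta)$ by \eqref{eq:inv}. Moreover
\begin{equation}\label{eq:trace}
\dim\ker(g-1\mid S_2)-r(N-r)=\binom{N+1}2-2r(N-r)\ge\frac N2>2 .
\end{equation}
Thus $\beta e-m_\beta\ge\beta(\beta+3)$. With $\eps_N(2)\ge u$, the inequality \eqref{eq:beta} becomes
\[
\gamma_\beta-2u\ge(c-2)(u-2\beta)+\beta(2\beta-1).
\]
Both terms are nonnegative. The second is positive if $\beta\ge1$, and the first is positive if $\beta=0$ and $c\ge3$. This proves \eqref{eq:quadrics}.

\subsection*{The case $2=d_1=d_2<d_3=\dots=d_c=d$}
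Here $N\ge5$, so $\gamma(\bd')\ge2u$ by \eqref{eq:quadrics}. By \eqref{eq:tower} and Lemma~\ref{lem:step}(1), it is enough to show that $\eps_X(d)\ge1$ for all $X\in\wH_\bd^\sigma$. If $p$ is odd, this is contained in Corollary~\ref{cor:eps}. If $d$ is odd, that corollary gives $\eps_X(d)\ge\eps_X(1)=r-1\ge1$.

If $p=2$ and $d$ is even, it suffices to prove $\eps_X(2)\ge1$. By \eqref{eq:rank}, this means that $g\pm1$ have rank greater than $n$ on $R_{X,2}$. From \eqref{eq:inv} and Lemmas~\ref{lem:prime} and \ref{lem:poly}(3),
\[
\rank(g-1\mid R_{X,2})\ge n+u-(r-1)>n .
\]
If $\chari k\ne2$, then $(g+1)S_2=\ker(g-1\mid S_2)$. Since $\dim(I_X)_2=2$, \eqref{eq:trace} gives $\rank(g+1\mid R_{X,2})>r(N-r)\ge n$.

\subsection*{The case $2=d_1<d_2=\dots=d_c=d$}
Here $N\ge4$, $b\le N-3\le u$, and $Y=\{Q=0\}$ for an eigenvector $Q\in S_2$. By \eqref{eq:rank} we have $\gamma(\bd')\ge\eps_N(2)$. Let $d_0\in\{3,4\}$ have the parity of $d$, so that $\eps_Y(d)\ge\eps_Y(d_0)$. By \eqref{eq:tower} and Lemma~\ref{lem:step}(2), it is enough to prove that
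\begin{equation}\label{eq:goal}
\eps_Y(d_0)\ge b\qquad\text{and}\qquad \eps_N(2)+\eps_Y(d_0)\ge2u+1 .
\end{equation}
In view of \eqref{eq:two}, both inequalities hold as soon as $\eps_Y(d_0)\ge u+1$. We prove \eqref{eq:goal} with one exception, which is treated at the end. Note that
\[
h_Y^\pm(j)=h_N^\pm(j)-h_N^\pm(j-2),\qquad h_N^+(1)=n,\qquad h_N^+(2)=\binom N2+1 .
\]

Suppose that $p$ is odd. Corollary~\ref{cor:eps} gives $\eps_Y(3)\ge n-1\ge b$. Since $e_Y(3)\le e_N(3)$, we also have $\eps_Y(3)\ge\eps_N(3)-n$. By Lemma~\ref{lem:poly}(2),
\[
\eps_N(2)+\eps_Y(3)\ge n+(2u+1-n)=2u+1 .
\]
For $d_0=4$, Corollary~\ref{cor:eps} and \eqref{eq:umax} give
\[
\eps_Y(4)\ge\binom N2-(N-r)\ge\binom n2+1\ge u+1 .
\]

Suppose that $p=2$, and let $\xi=\pm1$. If $QF\in(g-\xi)S_j$, then $g+\xi$ kills $QF$. So $F$ lies in an eigenspace of $S_{j-2}$ that depends only on $Q$ and $\xi$. Hence
\begin{equation}\label{eq:loss}
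\rank(g-\xi\mid R_{Y,j})\ge\rank(g-\xi\mid S_j)-e_N(j-2).
\end{equation}
By \eqref{eq:rank}, this yields $\eps_Y(j)\ge\eps_N(j)-e_N(j-2)+h_N^-(j-2)$. Lemma~\ref{lem:poly}(2) now gives
\[
\eps_Y(3)\ge(2u+1)-(N-r)+1\ge 2u+1-(N-3)\ge u+1 .
\]
If $N\ge5$, Lemma~\ref{lem:poly}(3) and \eqref{eq:two} give
\[
\eps_Y(4)\ge\binom n2+2-\left(\binom N2+1-u\right)+n=u+1 .
\]

There remains the case $p=2$, $N=4$, $d$ even. Then $r=2$ and $u=b=1$, and we must show that $\gamma(\bd)\ge3$. Choose coordinates $y_1,z_1,y_2,z_2$ such that $g$ exchanges $y_i$ and $z_i$. The monomials fixed by $g$ are the monomials in $y_1z_1$ and $y_2z_2$. So
\[
\dim(g-1)S_2=4,\qquad e_N(2)=6,\qquad \dim(g-1)S_4=16,
\]
and $\dim(g+1)S_4=19$ if $\chari k\ne2$. Also $h^-(2)=3$ and $h_Y^-(4)=10$. We apply the count \eqref{eq:tower} separately over two sets of quadrics.

The quadrics with $Q\in(g-1)S_2$ have codimension at least $6=h^-(2)+3$ among all quadrics. Over them the bound $\gamma_Y\ge0$ is enough.

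The other invariant quadrics satisfy $gQ=Q$ and have codimension at least $4=h^-(2)+1$. Over them we need $\gamma_Y\ge2$, which follows from Lemma~\ref{lem:step}(2) if $\eps_Y(4)\ge2$. We claim that
\[
F\in S_2,\quad QF\in(g-1)S_4\quad\Longrightarrow\quad F\in(g-1)S_2 .
\]
The hypothesis gives $gF=-F$, which proves the claim if $\chari k\neq2$. Let $\chari k=2$. An invariant form is then the sum of an element of $(g-1)S$ and a polynomial in $y_1z_1$, $y_2z_2$. So it lies in $(g-1)S$ if and only if it lies in the prime ideal $\mathfrak p=(y_1-z_1,\,y_2-z_2)$. As $Q\notin\mathfrak p$ and $QF\in\mathfrak p$, the invariant form $F$ lies in $\mathfrak p$, and the claim follows.

By the claim, $g-1$ has rank at least $16-4=12$ on $R_{Y,4}$. If $\chari k\ne2$, then $g+1$ has rank at least $19-6=13$ there, by \eqref{eq:loss}. Hence $\eps_Y(4)\ge12-10=2$.

This completes the proof of Proposition~\ref{prop:fixed}, and with it that of Theorem~\ref{thm:main}.\qed

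\section{Automorphisms and Moduli}\label{sec:moduli}

In this section we assume $\delta>0$ and prove Theorem~\ref{thm:moduli}. By Theorem~\ref{thm:benoist}, the stack $[H/\PGL_{n+1}]$ is smooth, separated and Deligne--Mumford.

\begin{proof}[Proof of Theorem~\ref{thm:moduli}(1)]
Replacing $\sigma$ by a power can only enlarge its fixed subspace, so we may assume that it has prime order $p\ne\chari k$. Since the stabilizer of $X$ is finite and reduced, we have an exact sequence of semisimple representations of $\langle\sigma\rangle$:
\[
0\to\mathfrak{pgl}_{n+1}\to \mathrm H^0(N_{X/\PP^n})\to\mathrm{Def}_L(X)\to0 .
\]
The fixed scheme of a tame automorphism of a smooth variety is smooth. So the invariants in the middle term have codimension equal to that of $H^\sigma$ in $H$ at $X$. The invariants in $\mathfrak{pgl}_{n+1}$ have codimension $2n+2u$, by \eqref{eq:class}. The difference is $\delta$ for a reflection, by Proposition~\ref{prop:refl}, and at least $\delta+1$ otherwise, by Proposition~\ref{prop:fixed}.
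\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}(2)]
We use purity, as in the classical argument for the moduli space of curves. \'Etale locally at $[X]$, the stack has the form $[U/G]$ and the coarse space has the form $U/G$. Here $G=\Aut_L(X)$, and $U$ is a smooth connected affine variety on which $G$ acts with a fixed point $z$ corresponding to $X$. If $G$ is trivial, the coarse space is smooth at $[X]$.

Conversely, suppose that $U/G$ is smooth at the image of $z$. By Theorem~\ref{thm:main}, the group $G$ acts freely outside a closed subset of codimension at least $\delta\ge2$. So the finite map $U\to U/G$ is \'etale in codimension one. By the Zariski--Nagata purity theorem \cite[Expos\'e~X, Th\'eor\`eme~3.1]{SGA1}, a finite surjective map from a normal variety to a smooth variety with this property is \'etale. Thus $U\to U/G$ is \'etale at $z$. Then $G$ acts trivially on $\widehat{\mathcal O}_{U,z}$, hence on $U$. As the action is generically free, $G=\{1\}$.

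The singular locus is therefore the image of $Z$. All orbits in $H$ have the same dimension, so the remaining assertions follow from Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}(3)]
The scheme $H$ is quasi-projective over $\mathbb Z$, and by Theorem~\ref{thm:benoist} the locus $Z$ is closed in it. The fibers of $H$ and $Z$ over finite fields are thus defined, in a fixed projective space, by equations and inequations whose number and degrees are bounded in terms of $n$ and $\bd$. Over $\overline\FF_q$, each of $H$ and $Z$ has exactly one component of maximal dimension, by Theorem~\ref{thm:main}. That component is therefore defined over $\FF_q$. With $m=\sum_ih(d_i)$, the Lang--Weil estimate \cite{LW} gives
\[
\#H(\FF_q)=q^{m}\bigl(1+O(q^{-1/2})\bigr),\qquad \#Z(\FF_q)=q^{m-\delta}\bigl(1+O(q^{-1/2})\bigr),
\]
with constants depending only on $n$ and $\bd$. Taking the quotient gives the result.
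\end{proof}

\end{document}
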